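\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_t^2}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\title[Sharp conditions for an inverse source problem]{Sharp speed and time conditions for an inverse source problem of the wave equation with kinetic boundary conditions}
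\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a bulk and a surface forcing term in the wave equation with a kinetic boundary condition from one boundary measurement. Lipschitz stability was known around a strongly convex obstacle when the surface speed $\sqrt\delta$ exceeds the bulk speed $\sqrt d$, for an observation time that tends to infinity as $\delta\downarrow d$. We prove a Carleman estimate whose weight need be neither constant nor pseudo-convex on the kinetic boundary. It gives Lipschitz stability around every strictly star-shaped obstacle, in a time that is bounded independently of $\delta>d$ and is optimal for spherical and ellipsoidal shells. It also applies when the whole boundary is kinetic. Conversely, stability and observability fail in every time if $\delta\le d$ and a smooth component of the kinetic boundary is not observed. This settles the critical case $\delta=d$.
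\end{abstract}

\maketitle

\section{Introduction}

Waves travelling with speed $\sqrt d$ in a medium $\Omega$ obey the equation $\ptt y-d\Delta y=0$. If a part of the boundary has its own mass and tension, it vibrates as a membrane with a speed $\sqrt\delta$ and is driven by the flux of the bulk wave. The resulting boundary condition is itself a wave equation, and is called kinetic or dynamic. Its physical derivation is discussed in \cite{Go06}.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with outer unit normal $\nu$. Its boundary $\Gamma$ is the union of two disjoint closed sets: $\Gamma^0$, of class $C^2$ and possibly empty, and $\Gamma^1\neq\varnothing$, of class $C^3$. Given $d,\delta>0$, $q_\Omega\in L^\infty(\Omega)$ and $q_\Gamma\in L^\infty(\Gamma^1)$, we consider
\begin{equation}\label{sys}
\begin{cases}
\ptt y-d\Delta y+q_\Omega y=f &\text{in }\Omega\times(0,T),\\
\ptt y_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\pnu y+q_\Gamma y_\Gamma=g,\quad y_\Gamma=y_{|\Gamma^1} &\text{on }\Gamma^1\times(0,T),\\
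y=0&\text{on }\Gamma^0\times(0,T),\\
(y,y_\Gamma)=(\pt y,\pt y_\Gamma)=(0,0)&\text{at }t=0.
\end{cases}
\end{equation}
The inverse problem is to determine $(f,g)$ from one measurement on a part of $\Gamma$. We ask for which speeds, domains and times this determination is Lipschitz stable.

For static boundary conditions, such questions are treated by Carleman estimates and the method of Bukhgeim and Klibanov \cite{BK81}; see \cite{IY01,BY17,HIY20}. The kinetic case is surveyed in \cite{CMM25}. Baudouin, Dard\'e, Ervedoza and Mercado \cite{BDEM22} studied a planar annulus observed from its outer circle. They proved observability for $\delta>d$ and disproved it for $\delta<d$. Decay rates under damping on the kinetic boundary were obtained by Buffe \cite{Bu17} and by Parada and Vanspranghe \cite{PV25}.

A Carleman estimate for \eqref{sys} with the weight $|x-x_0|^2-\beta t^2$ was proposed by Gal and Tebou \cite{GT17}. Chorfi, El Guermai, Maniar and Zouhair \cite{CEMZ} found an error in the surface Hessian used there. Following Mercado and Morales \cite{MM23}, they assumed that $\Gamma^1$ bounds a strongly convex obstacle, and replaced $|x-x_0|^2$ by the square $\psi_0$ of its gauge function. Their main result \cite[Theorem 4.1]{CEMZ} is Lipschitz stability for $\delta>d$ and
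\begin{equation}\label{oldtime}
T^2>\frac{\max_{\overline\Omega}\psi_0-\min_{\overline\Omega}\psi_0}{\min\left\{\rho d,\ C'd(\delta-d)/(8\delta)\right\}},\qquad C'=\min_{\Gamma^1}|\pnu\psi_0|,
\end{equation}
where $\nabla^2\psi_0\ge2\rho$. To our knowledge this is the best result available. Two questions were left open in \cite[Section 6]{CEMZ}: the case $\delta=d$, and the case of a fully kinetic boundary.

The present paper improves that theorem in four respects.
\begin{enumerate}
\item \emph{Time.} In the geometry of \cite{CEMZ}, the second entry of the minimum in \eqref{oldtime} can be deleted. The resulting time does not depend on $\delta>d$, and it is optimal for spherical and ellipsoidal shells.
\item \emph{Geometry.} The obstacle need not be convex. It suffices that it be strictly star-shaped, and the time remains bounded uniformly in $\delta>d$.
\item \emph{Speeds.} If $\delta\le d$ and a smooth component of $\Gamma^1$ is not observed, then stability and observability fail for every $T$, whatever the shape of that component. This answers Open problem 6.1 of \cite{CEMZ} in the negative.
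\item \emph{Fully kinetic boundary.} The Carleman estimate asked for in Open problem 6.2 of \cite{CEMZ} holds with the classical weight, in every domain if $\delta>d$, and for every $\delta>0$ if the domain is convex. It yields stability, observability, and controllability with controls in $H^{-2}$.
\end{enumerate}

In \cite{GT17,CEMZ}, a bulk and a surface Carleman identity are added so that their coupling terms cancel. The surface Hessian of the weight then enters at leading order. For $\delta>d$ we instead use the surface equation only to show that two particular expressions in the trace are small. Modulo these expressions, the boundary term of the bulk identity is positive definite under an explicit first-order condition on the weight. This is in the spirit of the Lopatinskii conditions of Tataru \cite{Ta96}, but the proof needs only integration by parts. For $\delta=d$ we construct surface waves with a boundary layer whose width is the frequency to the power $-2/3$, the classical scale of glancing waves \cite{BB91}. Its profile is chosen to work for all curvatures at once.

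Section \ref{sec2} fixes the spaces and the weights, and Section \ref{sec3} proves the Carleman estimate. Section \ref{sec4} contains the stability theorem and its optimality. Observability and controllability are treated in Section \ref{sec5}, and Section \ref{sec6} lists the questions that remain.

\section{General setting}\label{sec2}

\subsection{Functional spaces}
All functions are real, and we omit the volume, surface and time measures in integrals. Set $\cH=L^2(\Omega)\times L^2(\Gamma^1)$ and
\[
\cE^k=\{(u,u_\Gamma)\in H^k(\Omega)\times H^k(\Gamma^1):\ u_{|\Gamma^0}=0,\ u_{|\Gamma^1}=u_\Gamma\},\qquad k=1,2.
\]
We write $\cE=\cE^1$, denote its dual by $\cE^{-1}$, and often write $u$ for $(u,u_\Gamma)$ or for $u_\Gamma$. The form $d\int_\Omega|\nabla u|^2+\delta\int_{\Gamma^1}|\nabla_\Gamma u|^2$ on $\cE$ defines the nonnegative self-adjoint operator
\[
\cA u=(-d\Delta u,\ -\delta\Delta_\Gamma u_\Gamma+d\pnu u)
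\]
in $\cH$. Its domain is $\cE^2$. Indeed, $u\in D(\cA)$ gives $\pnu u\in H^{-1/2}(\Gamma)$, and elliptic regularity then gives in turn $u_\Gamma\in H^{3/2}(\Gamma^1)$, $u\in H^2(\Omega)$ and $u_\Gamma\in H^2(\Gamma^1)$.

Let $I$ be a compact interval, $qz=(q_\Omega z,q_\Gamma z_\Gamma)$ and $F=(f,g)\in L^2(I;\cH)$. A \emph{finite-energy solution} is a weak solution $z\in C(I;\cE)\cap C^1(I;\cH)$ of
\begin{equation}\label{abs}
\ptt z+\cA z+qz=F.
\end{equation}
It exists and is unique for Cauchy data in $\cE\times\cH$. In \eqref{abs} the bounded potentials may also depend on $t$. We set $E(t)=\|z(t)\|_\cE^2+\|\pt z(t)\|_\cH^2$. We call $z$ \emph{regular} if $q=0$, $F\in C^1(I;\cH)$ and the data lie in $\cE^2\times\cE$. In that case $z\in C(I;\cE^2)\cap C^1(I;\cE)\cap C^2(I;\cH)$.

The next lemma is the usual hidden regularity property \cite{LLT86}.

\begin{lemma}\label{hidden}
Every finite-energy solution satisfies, for $t_0\in I$,
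\begin{equation}\label{hid}
\max_I E+\|\pnu z\|^2_{L^2(\Gamma\times I)}\le C\left(E(t_0)+\|F\|^2_{L^2(I;\cH)}\right).
\end{equation}
It is the limit in $C(I;\cE)\cap C^1(I;\cH)$ of regular solutions whose normal derivatives converge to $\pnu z$ in $L^2(\Gamma\times I)$ and whose sources converge to $F-qz$ in $L^2(I;\cH)$.
\end{lemma}

\begin{proof}
The bound on $E$ follows from the energy identity and Gronwall's lemma. For a regular solution, multiply the bulk equation by $\tilde\nu\cdot\nabla z$, where $\tilde\nu$ is a $C^1$ extension of $\nu$. Integration by parts gives
\[
\int_{\Gamma\times I}\left(d|\pnu z|^2+|\pt z|^2-d|\nabla_\Gamma z|^2\right)\le C\left(\max_IE+\|F\|^2_{L^2(I;\cH)}\right).
\]
The tangential gradient vanishes on $\Gamma^0$ and is controlled by $E$ on $\Gamma^1$, which proves \eqref{hid} in this case. In general, approximate the data and $F-qz$, and apply \eqref{hid} to differences.
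\end{proof}

\subsection{Weight functions}
Fix $\psi_0\in C^3(\overline\Omega)$ and $\rho>0$ such that
\begin{equation}\label{psi0}
\nabla\psi_0\ne0,\qquad \nabla^2\psi_0(\xi,\xi)\ge2\rho|\xi|^2\qquad\text{in }\overline\Omega,\ \text{for all }\xi\in\R^n.
\end{equation}
Let $m_0$ and $m_1$ be the minimum and the maximum of $\psi_0$ on $\overline\Omega$. The observed set is $\gamma=\gamma^0\cup\gamma^1$, where
\[
\gamma^0=\{x\in\Gamma^0:\pnu\psi_0(x)>0\},\qquad \gamma^1\supset\{x\in\Gamma^1:\pnu\psi_0(x)\ge0\},
\]
and $\gamma^1$ is a relatively open subset of $\Gamma^1$. If $\pnu\psi_0<0$ on $\Gamma^1$, we take $\gamma^1=\varnothing$. For $0<\beta<\rho d$ and $\lambda>0$ we put
\[
\psi(x,t)=\psi_0(x)-\beta t^2,\qquad \varphi=e^{\lambda\psi}.
\]

\begin{remark}\label{examples}
We have three settings in mind. In the first two, $\Omega=\Omega_0\setminus\overline{\Omega_1}$ with $\overline{\Omega_1}\subset\Omega_0$ and $\Gamma^k=\partial\Omega_k$.
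\begin{enumerate}
\item[(a)] $\Omega_1$ is strongly convex of class $C^4$ and $\psi_0$ is the square of its gauge. Then \eqref{psi0} holds, and $\psi_0=1$ and $\pnu\psi_0<0$ on $\Gamma^1$ \cite[Proposition 2.2]{CEMZ}. Hence $\gamma^1=\varnothing$.
\item[(b)] $\Omega_1$ is strictly star-shaped: for some $x_0\in\Omega_1$, we have $(x-x_0)\cdot\nu<0$ on $\Gamma^1$. We take $\psi_0=|x-x_0|^2$, $\rho=1$ and $\gamma^1=\varnothing$. Every convex $\Omega_1$ is of this type.
\item[(c)] $\Omega$ is arbitrary, $\Gamma^1=\Gamma$, $x_0\notin\overline\Omega$ and $\psi_0=|x-x_0|^2$. Then $\gamma^1$ is any open subset of $\Gamma$ containing $\{(x-x_0)\cdot\nu\ge0\}$.
\end{enumerate}
\end{remark}

\section{Carleman estimate}\label{sec3}

We write $\Omega_T=\Omega\times(-T,T)$, and similarly $\Gamma^k_T$ and $\gamma^0_T$. The weighted energy of $y$ is
\[
E_s(t)=\int_\Omega e^{2s\varphi}\left(|\pt y|^2+d|\nabla y|^2+s^2y^2\right)+\int_{\Gamma^1}e^{2s\varphi}\left(|\pt y|^2+\delta|\nabla_\Gamma y|^2+s^2y^2\right).
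\]

\begin{theorem}\label{carl}
Let $T>0$ and $0<\beta<\rho d$. Let $\cO$ be a relatively open subset of $\Gamma^1\times[-T,T]$, with complement $\Sigma$. Assume that $\pnu\psi<0$ on $\Sigma$ and that one of the following holds.
\begin{enumerate}
\item[(A)] $\delta>d$ and, on $\Sigma$,
\begin{equation}\label{Lop}
(\delta-d)\min\left\{|\nabla_\Gamma\psi|^2,\ \delta^{-1}|\pt\psi|^2\right\}<d\,|\pnu\psi|^2.
\end{equation}
\item[(B)] $\beta<\rho\delta$ and, on $\Sigma$, $\nabla^2_\Gamma\psi_0(\xi,\xi)\ge2\rho|\xi|^2$ for all tangent vectors $\xi$.
\end{enumerate}
Then for each sufficiently large $\lambda$ there are $C>0$ and $s_1\ge1$ such that
\begin{align}\label{carleman}
s\int_{-T}^TE_s(t)+s\int_{\Gamma^1_T}e^{2s\varphi}|\pnu y|^2
&\le C\int_{\Omega_T}e^{2s\varphi}f^2+C\int_{\Gamma^1_T}e^{2s\varphi}g^2+Cs\int_{\gamma^0_T}e^{2s\varphi}|\pnu y|^2\\
&\quad+Cs\int_\cO e^{2s\varphi}\left(|\pt y|^2+|\nabla_\Gamma y|^2+s^2y^2+|\pnu y|^2\right)\notag\\
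&\quad+Cs\big(E_s(T)+E_s(-T)\big)\notag
\end{align}
for all $s\ge s_1$ and all finite-energy solutions $y$ of \eqref{abs} on $[-T,T]$ with source $(f,g)$.
\end{theorem}

\begin{remark}
In setting (a) we have $\nabla_\Gamma\psi=0$ on $\Gamma^1$, so \eqref{Lop} holds with $\cO=\varnothing$ for every $\delta>d$ and every $\beta<\rho d$. In \cite[Theorem 3.1]{CEMZ}, the tangential gradient is controlled only for $\beta<C'd(\delta-d)/(8\delta)$. For a general weight with $\pnu\psi_0<0$, condition \eqref{Lop} holds wherever $\beta|t|$ is small. Case (B) follows the scheme of \cite{GT17} and the suggestion of \cite[Open problem 6.2]{CEMZ}, with surface pseudo-convexity required only on the unobserved set.
\end{remark}

\subsection{Proof of Theorem \ref{carl}}
The potentials are absorbed by the terms $s^3y^2$ on the left. By Lemma \ref{hidden} we may therefore assume that $y$ is regular, so that $y\in H^2(\Omega_T)$ and $y_\Gamma\in H^2(\Gamma^1_T)$. The change of time $t\mapsto\sqrt d\,t$ replaces $(d,\delta,\beta)$ by $(1,\delta/d,\beta/d)$ and preserves the hypotheses, so we assume $d=1$. The positive constants $C$ and $c_0$ may depend on $\lambda$, but not on $s\ge1$ or $y$. We set $J=E_s(T)+E_s(-T)$.

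\smallskip\noindent$\bullet$ \textbf{Step 1: Conjugation.}
The computation in this step is classical (see \cite{BY17,CEMZ}). We carry it out simultaneously for $(M,c)=(\Omega,1)$ and $(M,c)=(\Gamma^1,\delta)$. On $M_T=M\times(-T,T)$ define
\begin{gather*}
\Box=\ptt-c\Delta_M,\qquad Du=(\pt u,-c\nabla_Mu),\qquad Q(u,v)=\pt u\,\pt v-c\nabla_Mu\cdot\nabla_Mv,\\
H_v(u)=\ptt v\,|\pt u|^2-2c\,\pt u\,\nabla_M\pt v\cdot\nabla_Mu+c^2\nabla_M^2v(\nabla_Mu,\nabla_Mu).
\end{gather*}
With $\dv$ the divergence in $(t,x)$, we have
\begin{equation}\label{rules}
\dv(uDv)=u\Box v+Q(u,v),\qquad 2Q(u,Q(v,u))=2H_v(u)+Q(v,Q(u,u)).
\end{equation}
Set $\ell=s\varphi$, $w=e^\ell y$, $\alpha=-2(\rho c+\beta)\lambda\varphi$ and $h=s\alpha-\Box\ell$. Then
\[
e^\ell\Box y=P_1w+P_2w-s\alpha w,\qquad P_1w=\Box w+Q(\ell,\ell)w,\qquad P_2w=-2Q(\ell,w)+hw.
\]
Expanding $\dv V$ by \eqref{rules} gives
\begin{equation}\label{pointwise}
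P_1w\,P_2w=\dv V+\cR_M-wQ(h,w),
\end{equation}
where
\begin{align*}
V&=\big(hw-2Q(\ell,w)\big)Dw+\big(Q(w,w)-Q(\ell,\ell)w^2\big)D\ell,\\
\cR_M&=2H_\ell(w)-s\alpha Q(w,w)+\big(2H_\ell(\ell)+s\alpha Q(\ell,\ell)\big)w^2.
\end{align*}
Write $|w|_s^2=|\pt w|^2+|\nabla_Mw|^2+s^2w^2$, which is comparable to $e^{2\ell}|y|_s^2$ uniformly in $s$. We have $|V|+|\cR_M|\le Cs|w|_s^2$ and $|wQ(h,w)|\le C|w|_s^2$. Integrating \eqref{pointwise}, we obtain
\begin{equation}\label{basic}
\frac12\|P_2w\|^2_{L^2(M_T)}+\int_{M_T}\cR_M+\int_{\partial M\times(-T,T)}V\cdot\nu
\le\|e^\ell\Box y\|^2_{L^2(M_T)}+C\int_{M_T}|w|_s^2+CsJ.
\end{equation}
The lateral integral is absent when $M=\Gamma^1$.

Next, $H_\varphi(u)=\lambda\varphi\big(H_\psi(u)+\lambda Q(\psi,u)^2\big)$. At a point where $\nabla_M^2\psi_0\ge2\rho$, we have $H_\psi(u)\ge-2\beta|\pt u|^2+2\rho c^2|\nabla_Mu|^2$. With $p=Q(\psi,\psi)$, it follows that at such a point
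\begin{align}\label{Rlower}
\cR_M\ge2s\lambda\varphi\Big[&(\rho c-\beta)\left(|\pt w|^2+c|\nabla_Mw|^2\right)\\
&+\left(2c(\rho c-\beta)|\nabla_M\psi_0|^2-(\rho c+3\beta)p+\lambda p^2\right)(s\lambda\varphi w)^2\Big].\notag
\end{align}

\smallskip\noindent$\bullet$ \textbf{Step 2: Bulk integrals.}
Take $M=\Omega$. Since $\lambda p^2-(\rho+3\beta)p\ge-(\rho+3\beta)^2/(4\lambda)$ and $\nabla\psi_0\ne0$, inequality \eqref{Rlower} gives $\cR_\Omega\ge c_0s|w|_s^2$ for large $\lambda$.

On the lateral boundary we use the notation
\[
a=\pt\varphi,\quad b=\nabla_\Gamma\varphi,\quad N=-\pnu\varphi,\qquad
\tau=\pt w,\quad\xi=\nabla_\Gamma w,\quad\sigma=sw,\quad\eta=\pnu w.
\]
There $Q(\ell,w)=s(a\tau-b\cdot\xi+N\eta)$ and $Q(w,w)=\tau^2-|\xi|^2-\eta^2$. Hence $V\cdot\nu=s\cB-hw\eta$, where
\begin{equation}\label{B}
\cB=N\eta^2+2\eta(a\tau-b\cdot\xi)+N\left(\tau^2-|\xi|^2+(|b|^2-a^2)\sigma^2\right)+N^3\sigma^2.
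\end{equation}
On $\Gamma^0_T$ this reduces to $V\cdot\nu=sN\eta^2$, which is nonnegative outside $\gamma^0_T$. Put
\[
X^2=\int_{\Gamma^1_T}\left(\tau^2+|\xi|^2+\sigma^2+\eta^2\right),\qquad \cD=\int_{\Gamma^1_T}e^{2\ell}g^2+X^2+sJ,
\]
and let $X_\cO^2$ be the same integral as $X^2$, taken over $\cO$. For large $s$, \eqref{basic} becomes
\begin{equation}\label{bulk}
c_0s\int_{\Omega_T}|w|_s^2+s\int_{\Gamma^1_T}\cB\le\int_{\Omega_T}e^{2\ell}f^2+Cs\int_{\gamma^0_T}\eta^2+C\cD.
\end{equation}
In the next two steps we prove that
\begin{equation}\label{claim}
s\int_{\Gamma^1_T}\cB\ge c_0sX^2-CsX_\cO^2-C\cD\qquad\text{for large }s.
\end{equation}
In those steps $\Box$, $D$, $Q$, $h$, $p$ and $P_2$ refer to $(M,c)=(\Gamma^1,\delta)$, and norms are in $L^2(\Gamma^1_T)$. The surface equation reads
\[
G:=e^\ell\Box y=e^\ell g-\eta-N\sigma,
\]
so $\|G\|^2\le C\cD$. Thus \eqref{basic} gives
\begin{equation}\label{surf}
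\frac12\|P_2w\|^2+\int_{\Gamma^1_T}\cR_{\Gamma^1}\le C\cD.
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Step 3: Boundary terms under (A).}
We first show that the two expressions
\begin{align*}
S_1&=Q(w,w)-Q(\ell,\ell)w^2=\tau^2-\delta|\xi|^2-(a^2-\delta|b|^2)\sigma^2,\\
S_2&=Q(\varphi,w)=a\tau-\delta\,b\cdot\xi
\end{align*}
contribute only lower-order terms. For $\theta\in C^1(\Gamma^1\times[-T,T])$, \eqref{rules} gives
\[
\theta S_1=\dv\left(\theta wDw-\theta w^2D\ell\right)-\theta wG-wQ(\theta,w)+w^2Q(\theta,\ell).
\]
Therefore
\begin{equation}\label{S1}
s\left|\int_{\Gamma^1_T}\theta S_1\right|\le C\left(J+X\|G\|+X^2\right)\le C\cD.
\end{equation}
Also $P_2w=-2sS_2+hw$ and $|\cR_{\Gamma^1}|\le Cs|w|_s^2$. Hence \eqref{surf} gives $s^2\|S_2\|^2\le C(sX^2+\cD)$, and so
\begin{equation}\label{S2}
s\int_{\Gamma^1_T}|\eta S_2|\le C\left(s^{1/2}X^2+\cD\right).
\end{equation}

Let $k=\delta-1>0$. Each of the two middle terms of \eqref{B} can be rewritten in two ways:
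\begin{align*}
\tau^2-|\xi|^2+(|b|^2-a^2)\sigma^2&=S_1+k\left(|\xi|^2-|b|^2\sigma^2\right)=\frac{S_1}\delta+\frac k\delta\left(\tau^2-a^2\sigma^2\right),\\
a\tau-b\cdot\xi&=S_2+k\,b\cdot\xi=\frac{S_2}\delta+\frac k\delta\,a\tau.
\end{align*}
Average the two forms with weights $1-\chi$ and $\chi$, where $0<\chi<1$. This gives
\begin{equation}\label{split}
\cB=\left(1-\chi+\frac\chi\delta\right)(NS_1+2\eta S_2)+\cB_0,\qquad
\cB_0=N\eta^2+2k\eta Y+NkZ+N(N^2-kW)\sigma^2,
\end{equation}
where
\[
W=(1-\chi)|b|^2+\frac\chi\delta a^2,\qquad Y=(1-\chi)\,b\cdot\xi+\frac\chi\delta a\tau,\qquad Z=(1-\chi)|\xi|^2+\frac\chi\delta\tau^2.
\]
Condition \eqref{Lop} says that $k\min\{|b|^2,a^2/\delta\}<N^2$ on $\Sigma$. Near each point of $\Sigma$, some constant $\chi\in(0,1)$ therefore gives $kW<N^2$. Since $W$ is affine in $\chi$, a partition of unity yields a $C^1$ function $\chi:\Gamma^1\times[-T,T]\to(0,1)$, independent of $s$, with $kW<N^2$ on $\Sigma$.

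By the Cauchy--Schwarz inequality, $Y^2\le WZ$, and so $2k|\eta Y|\le\sqrt{kW}\,(\eta^2+kZ)$. On the compact set $\Sigma$, where $N>0$, we conclude that
\[
\cB_0\ge\left(N-\sqrt{kW}\right)(\eta^2+kZ)+N(N^2-kW)\sigma^2\ge c_0\left(\tau^2+|\xi|^2+\sigma^2+\eta^2\right).
\]
The coefficients of $\cB_0$ are bounded on $\cO$, so $\int_{\Gamma^1_T}\cB_0\ge c_0X^2-CX_\cO^2$. Now integrate \eqref{split}, and use \eqref{S1} with $\theta=(1-\chi+\chi/\delta)N$ together with \eqref{S2}. This proves \eqref{claim}.

\smallskip\noindent$\bullet$ \textbf{Step 4: Boundary terms under (B).}
Choose $n_0>0$ with $-\pnu\psi\ge n_0$ on $\Sigma$. We have $|b|^2-a^2=(\lambda\varphi)^2\big((1-\delta)|\nabla_\Gamma\psi_0|^2-p\big)$. Young's inequality in \eqref{B} then gives, on $\Sigma$,
\[
\cB\ge\lambda\varphi\left[\frac{n_0}2\eta^2-C_1(\tau^2+|\xi|^2)+\left(n_0^3-C_1|\nabla_\Gamma\psi_0|^2-C_1|p|\right)(\lambda\varphi\sigma)^2\right],
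\]
with $C_1$ independent of $\lambda$ and $s$. Fix $K$ such that $2K(\rho\delta-\beta)\min\{1,\delta\}\ge C_1+1$. By \eqref{Rlower}, on $\Sigma$,
\[
s\cB+K\cR_{\Gamma^1}\ge s\lambda\varphi\left[\frac{n_0}2\eta^2+\tau^2+|\xi|^2+\left(n_0^3-C_2|p|+2K\lambda p^2\right)(\lambda\varphi\sigma)^2\right],
\]
where $C_2=C_1+2K(\rho\delta+3\beta)$. The last coefficient is at least $n_0^3-C_2^2/(8K\lambda)$, which is positive for large $\lambda$. Thus
\[
\int_{\Gamma^1_T}(s\cB+K\cR_{\Gamma^1})\ge c_0sX^2-CsX_\cO^2,
\]
and \eqref{claim} follows from \eqref{surf}.

\smallskip\noindent$\bullet$ \textbf{Step 5: Conclusion.}
Insert \eqref{claim} in \eqref{bulk}. For large $s$, the term $X^2$ in $\cD$ is absorbed by $c_0sX^2$. On $\Gamma^1_T$, the quantity $|w|_s^2+\eta^2$ is comparable to $e^{2\ell}(|y|_s^2+|\pnu y|^2)$, and on $\Gamma^0_T$ we have $\eta=e^\ell\pnu y$. This proves \eqref{carleman}.\qed

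\section{Lipschitz stability for the inverse source problem}\label{sec4}

We use the admissible set of \cite{CEMZ}. For $C_0>0$, let $\mathcal S(C_0)$ consist of the pairs $(f,g)\in H^1(0,T;\cH)$ such that
\[
|\pt f(x,t)|\le C_0|f(x,0)|\quad\text{and}\quad|\pt g(x,t)|\le C_0|g(x,0)|\qquad\text{almost everywhere.}
\]
It contains every time-independent source. The size of the measurement on a time interval $I$ is
\[
\cM_I(z)=\|\pnu z\|_{L^2(\gamma\times I)}+\|z_\Gamma\|_{H^1(\gamma^1\times I)}.
\]
The second term is absent when $\gamma^1=\varnothing$.

We work under either of two hypotheses, each with its own constant $\beta_*$.
\begin{enumerate}
\item[(H1)] $\delta>d$. We then set $\cK=\{x\in\Gamma^1\setminus\gamma^1:(\delta-d)|\nabla_\Gamma\psi_0|^2\ge d|\pnu\psi_0|^2\}$ and
\[
\beta_*=\min\left\{\rho d,\ \min_{\cK}\frac{\delta d\,|\pnu\psi_0|^2}{4(\delta-d)(\psi_0-m_0)}\right\},
\]
with $\beta_*=\rho d$ if $\cK=\varnothing$.
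\item[(H2)] $\nabla_\Gamma^2\psi_0\ge2\rho$ on $\Gamma^1\setminus\gamma^1$. We then set $\beta_*=\rho\min\{d,\delta\}$.
\end{enumerate}
On the compact set $\cK$ we have $\pnu\psi_0<0$, hence $\nabla_\Gamma\psi_0\neq0$ and $\psi_0>m_0$. So $\beta_*$ is well defined and positive. The threshold time is
\begin{equation}\label{Tstar}
T_*=\sqrt{(m_1-m_0)/\beta_*}.
\end{equation}

\begin{theorem}\label{stab}
Assume \emph{(H1)} or \emph{(H2)}, and let $T>T_*$ and $C_0>0$. There is $C>0$ such that, for every $(f,g)\in\mathcal S(C_0)$, the solution of \eqref{sys} satisfies
\begin{equation}\label{lip}
\|(f,g)\|_{H^1(0,T;\cH)}\le C\,\cM_{(0,T)}(\pt y).
\end{equation}
If $\gamma^1=\varnothing$, the right-hand side is $C\|\pt\pnu y\|_{L^2(\gamma^0\times(0,T))}$.
\end{theorem}

\begin{remark}\label{times}
Consider the three settings of Remark \ref{examples}.

In (a), $\cK=\varnothing$, so $T_*^2=(m_1-m_0)/(\rho d)$ for all $\delta>d$. For the shell $\{1<|x|<R\}$ this is $T_*=\sqrt{(R^2-1)/d}$, whereas \eqref{oldtime} requires $T>2\sqrt{\delta/(\delta-d)}\,T_*$.

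In (b), for all $\delta>d$,
\[
T_*^2\le\frac{m_1-m_0}d\,\max\left\{1,\ \max_{x\in\Gamma^1}\frac{|x-x_0|^2-m_0}{((x-x_0)\cdot\nu)^2}\right\}.
\]
When $\delta$ is close to $d$, we have $\cK=\varnothing$ and $T_*^2=(m_1-m_0)/d$.

In (c), the theorem applies to every domain if $\delta>d$. If $\Omega$ is convex, it applies to every $\delta>0$. Indeed,
\[
\nabla^2_\Gamma\psi_0(\xi,\xi)=\nabla^2\psi_0(\xi,\xi)-(\pnu\psi_0)\,\xi\cdot\nabla_\xi\nu,
\]
convexity gives $\xi\cdot\nabla_\xi\nu\ge0$, and $\pnu\psi_0<0$ outside $\gamma^1$. Thus (H2) holds.
\end{remark}

The next result gives necessary conditions on the speeds and on the time. In it, $\gamma^0$ and $\gamma^1$ may be arbitrary relatively open subsets of $\Gamma^0$ and $\Gamma^1$.

\begin{theorem}\label{neg}
Let $T>0$, and assume one of the following.
\begin{enumerate}
\item[(i)] $\delta\le d$, and $\Gamma^1$ has a connected component $\Gamma^\sharp$ of class $C^\infty$ that does not meet $\gamma$.
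\item[(ii)] $\Omega$ contains a closed segment of length $2\sqrt d\,T$.
\end{enumerate}
Then there are time-independent sources $F_j$ with $\|F_j\|_\cH=1$ such that the solutions $y_j$ of \eqref{sys}, taken on $[-T,T]$, satisfy $\cM_{(-T,T)}(\pt y_j)\to0$. In particular, no Lipschitz estimate holds, even with the $L^2(0,T;\cH)$ norm on the left of \eqref{lip}. In case \emph{(i)} one can take $F_j=(0,\phi_j)$, where $(\phi_j)$ is any orthonormal basis of eigenfunctions of $\Delta_\Gamma$ on $\Gamma^\sharp$.
\end{theorem}

\begin{corollary}\label{iff}
Let the measurement be $\pt\pnu y$ on $\Gamma^0\times(0,T)$.
\begin{enumerate}
\item If $\Gamma^1$ bounds a smooth strictly star-shaped obstacle, Lipschitz stability on $\mathcal S(C_0)$ holds for some $T$ if and only if $\delta>d$.
\item Let $\Omega=\{1<Ax\cdot x<R^2\}$ and $\Gamma^1=\{Ax\cdot x=1\}$, where $A$ is symmetric positive definite with least eigenvalue $\rho$. If $\delta>d$, stability holds for $T>\sqrt{(R^2-1)/(\rho d)}$ and fails for $T<\sqrt{(R^2-1)/(\rho d)}$.
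\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows from Theorems \ref{stab} and \ref{neg}(i). For the second, take $\psi_0=Ax\cdot x$, for which $\cK=\varnothing$. Let $e$ be a unit eigenvector for $\rho$, and let $x_*\perp e$ satisfy $\psi_0(x_*)=1+\varepsilon$. Then $\psi_0(x_*+\sqrt d\,te)=1+\varepsilon+\rho dt^2$. If $T<T_*$ and $\varepsilon>0$ is small, these points lie in $\Omega$ for $|t|\le T$, and Theorem \ref{neg}(ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}
We follow the method of \cite{BK81} in the form without cut-off functions introduced in \cite{HIY20} and adapted to \eqref{sys} in \cite{CEMZ}. One change is needed: the part of $\Gamma^1_T$ where \eqref{Lop} may fail is placed in $\cO$, and there the weight is small.

\begin{proposition}\label{mid}
Assume \emph{(H1)} or \emph{(H2)}, and let $T>T_*$. There are $\beta$, $\lambda$ and $\varphi_-<\varphi_+:=e^{\lambda m_0}$ such that, for all large $s$, every finite-energy solution $z$ of \eqref{abs} on $[-T,T]$ satisfies
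\begin{equation}\label{mideq}
E_s(0)\le C\int_{-T}^T\|e^{s\varphi}F\|_\cH^2+Ce^{Cs}\cM_{(-T,T)}(z)^2+Cs^3e^{2s\varphi_-}\|F\|^2_{L^2(-T,T;\cH)}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\beta$ with $(m_1-m_0)/T^2<\beta<\beta_*$. Choose $\varepsilon>0$ so small that $m_1-\beta T^2\le m_0-\varepsilon$ and, under (H1),
\[
4\beta(\delta-d)(\psi_0-m_0+\varepsilon)<\delta d\,|\pnu\psi_0|^2\qquad\text{on }\cK.
\]
Let
\[
\cO=\{(x,t)\in\Gamma^1\times[-T,T]:\ x\in\gamma^1\ \text{ or }\ \psi(x,t)<m_0-\varepsilon\}.
\]
On the complement $\Sigma$ we have $\pnu\psi<0$ and $|\pt\psi|^2=4\beta^2t^2\le4\beta(\psi_0-m_0+\varepsilon)$. Under (H1), condition \eqref{Lop} holds on $\Sigma$: use the first entry of the minimum if $x\notin\cK$, and the second if $x\in\cK$. Under (H2), condition (B) holds. We fix $\lambda$ as in Theorem \ref{carl} and set $\varphi_-=e^{\lambda(m_0-\varepsilon)}$.

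For a regular solution, test \eqref{abs} with $e^{2s\varphi}\pt z\in\cE$. This gives $|E_s'|\le CsE_s+\|e^{s\varphi}F\|_\cH^2$. After integration in time, Lemma \ref{hidden} extends the inequality to finite-energy solutions:
\[
E_s(0)\le E_s(T)+Cs\int_0^TE_s+C\int_0^T\|e^{s\varphi}F\|^2_\cH.
\]
We estimate the middle term by \eqref{carleman}. The integrals over $\gamma\times(-T,T)$ are at most $Ce^{Cs}\cM_{(-T,T)}(z)^2$. On the rest of $\cO$, and at $t=\pm T$, we have $\varphi\le\varphi_-$. By Lemma \ref{hidden}, the corresponding terms are at most
\[
Cs^3e^{2s\varphi_-}\left(E(0)+\|F\|^2_{L^2(-T,T;\cH)}\right).
\]
Since $E_s(0)\ge c_0e^{2s\varphi_+}E(0)$, the term with $E(0)$ is absorbed for large $s$.
\end{proof}

Now let $F=(f,g)\in\mathcal S(C_0)$. The potentials in \eqref{sys} do not depend on $t$. Hence $z=\pt y$ is the finite-energy solution with source $\pt F$ and data $z(0)=0$, $\pt z(0)=F(0)$, and $\pnu z=\pt\pnu y$. Its odd extension solves \eqref{abs} on $[-T,T]$, with source the odd extension $\tilde F$ of $\pt F$. Moreover,
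\[
E_s(0)=\|e^{s\varphi(\cdot,0)}F(0)\|_\cH^2\ge e^{2s\varphi_+}\|F(0)\|^2_\cH.
\]
Each component of $\tilde F$ is bounded in modulus by $C_0$ times that of $F(0)$, and $\varphi(x,0)-\varphi(x,t)\ge c_0t^2$ for $|t|\le T$. Therefore
\[
\int_{-T}^T\|e^{s\varphi}\tilde F\|_\cH^2\le Cs^{-1/2}E_s(0),\qquad
s^3e^{2s\varphi_-}\|\tilde F\|^2_{L^2(-T,T;\cH)}\le Cs^3e^{-2s(\varphi_+-\varphi_-)}E_s(0).
\]
For a fixed large $s$, both terms are absorbed in \eqref{mideq}, which gives $\|F(0)\|_\cH\le C\cM_{(0,T)}(z)$. The definition of $\mathcal S(C_0)$ gives $\|F\|_{H^1(0,T;\cH)}\le C\|F(0)\|_\cH$, and \eqref{lip} follows.\qed

\subsection{Proof of Theorem \ref{neg}}
For a time-independent source $F$, the function $z=\pt y$ solves the homogeneous equation with data $(0,F)$. Suppose that $\tilde z$ solves \eqref{abs} with a source $\tilde F$, that $\tilde z(0)=0$, and that $\tilde z$ vanishes near $\gamma$. Lemma \ref{hidden}, applied to $z-\tilde z$, gives
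\begin{equation}\label{approx}
\cM_{(-T,T)}(z)\le C\left(\|F-\pt\tilde z(0)\|_\cH+\|\tilde F\|_{L^2(-T,T;\cH)}\right).
\end{equation}
It remains to construct $\tilde z$. The case $\delta=d$ rests on the following lemma, in which $\kappa$ plays the role of a curvature of either sign.

\begin{lemma}\label{profile}
Let $\kappa_0,\varepsilon>0$. There is a finite sum $\Phi(\varrho,\kappa)=\sum_{i}\Phi_i(\varrho)\kappa^i$, with $\Phi_i\in C_c^\infty([0,\infty))$, such that $\Phi(0,\kappa)=1$ and
\[
\int_0^\infty\left|\partial_\varrho^2\Phi+\kappa\varrho\,\Phi\right|^2\mathrm d\varrho\le\varepsilon^2\qquad\text{for all }|\kappa|\le\kappa_0.
\]
\end{lemma}

\begin{proof}
Fix $\kappa\in\R$ and let $L_\kappa=\partial_\varrho^2+\kappa\varrho$. We claim that the functions $L_\kappa\Psi$, with $\Psi\in C_c^\infty([0,\infty))$ and $\Psi(0)=0$, are dense in $L^2(0,\infty)$.

A function $v$ orthogonal to all of them solves $v''+\kappa\varrho v=0$, so it is smooth on $[0,\infty)$. An integration by parts gives $v(0)=0$. Suppose that $v\ne0$, say $v'(0)>0$. If $\kappa\le0$, then $v$ is positive and convex, so it grows at least linearly. If $\kappa>0$, the asymptotics of the Airy functions give
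\[
v(\varrho)=\varrho^{-1/4}\left(c_1\cos\left(\tfrac23\sqrt\kappa\,\varrho^{3/2}+c_2\right)+o(1)\right),\qquad c_1\ne0.
\]
In both cases $v\notin L^2$, which proves the claim.

By the claim, any test function equal to $1$ at $0$ can be corrected to some $\Psi\in C_c^\infty([0,\infty))$ with $\Psi(0)=1$ and $\|L_\kappa\Psi\|_{L^2}<\varepsilon/2$. This inequality persists for nearby $\kappa$. By compactness, there are finitely many such functions $\Psi_l$ and a continuous partition of unity $(\chi_l)$ on $[-\kappa_0,\kappa_0]$ with $\|L_\kappa\sum_l\chi_l(\kappa)\Psi_l\|_{L^2}\le\varepsilon/2$. Approximate the $\chi_l$ uniformly by polynomials $p_l$ with $\sum_lp_l=1$, and take $\Phi=\sum_lp_l(\kappa)\Psi_l$.
\end{proof}

\noindent$\bullet$ \textbf{Case (i): reduction to quasimodes.}
Let $\phi=\phi_j$, with $-\Delta_\Gamma\phi=k^2\phi$ and $\|\phi\|_{L^2(\Gamma^\sharp)}=1$. Then $k\to\infty$, and $\|\phi\|_{H^m}\le C_mk^m$. In a thin collar of $\Gamma^\sharp$ we use the coordinates $x=x'-r\nu(x')$, with $x'\in\Gamma^\sharp$ and $0\le r<r_0$. There $\pnu=-\partial_r$ at $r=0$, the Jacobian is at most $2$, and
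\begin{equation}\label{collar}
\Delta=\partial_r^2+\mathsf h(x',r)\partial_r+\Delta_\Gamma+rL+r^2L'(r).
\end{equation}
Here $\mathsf h$ is smooth, and $L$ and $L'(r)$ are second-order differential operators on $\Gamma^\sharp$ with smooth real coefficients.

Given $\varepsilon>0$, we shall find $\omega\ge\sqrt\delta\,k$ and a smooth function $u$, supported in the collar and equal to $\phi$ on $\Gamma^\sharp$, such that $U=(u,\phi)\in\cE^2$ satisfies
\begin{equation}\label{quasi}
\|u\|_{L^2(\Omega)}\to0,\qquad\limsup_{k\to\infty}\ \omega^{-1}\|(\cA-\omega^2)U\|_\cH\le C\varepsilon,
\end{equation}
with $C$ independent of $\varepsilon$. The function $\tilde z=\omega^{-1}\sin(\omega t)U$ has source $\omega^{-1}\sin(\omega t)(\cA+q-\omega^2)U$, and $\pt\tilde z(0)=U$. So \eqref{approx}, with $F_j=(0,\phi_j)$, gives $\limsup_j\cM_{(-T,T)}(\pt y_j)\le C\varepsilon$. Since $y_j$ does not depend on $\varepsilon$, this proves case (i).

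\smallskip\noindent$\bullet$ \textbf{Quasimodes for $\delta=d$.}
We use the calculus of classical pseudodifferential operators on the closed manifold $\Gamma^\sharp$ \cite{Ta81}. The operator $\Lambda_0=L(1-\Delta_\Gamma)^{-1}$ has order $0$ and a real principal symbol. Hence $\Lambda=(\Lambda_0+\Lambda_0^*)/2$ is a bounded self-adjoint operator of order $0$ that preserves real functions, and $L+\Lambda\Delta_\Gamma$ has order $1$. Each commutator $[\Delta_\Gamma,\Lambda^i]$ also has order $1$. For fixed $i$ we therefore have, in $L^2(\Gamma^\sharp)$,
\begin{equation}\label{comm}
(\Delta_\Gamma+k^2)\Lambda^i\phi=O(k),\qquad L\Lambda^i\phi=k^2\Lambda^{i+1}\phi+O(k),\qquad L'(r)\Lambda^i\phi=O(k^2).
\end{equation}
Take $\Phi$ from Lemma \ref{profile} with $\kappa_0=\|\Lambda\|+1$, and set
\[
\omega=\sqrt d\,k,\qquad\varrho=k^{2/3}r,\qquad u=\Phi(\varrho,\Lambda)\phi=\sum_i\Phi_i(\varrho)\Lambda^i\phi.
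\]
Then $u=\phi$ at $r=0$, and $u$ is supported in $r\le C_\varepsilon k^{-2/3}$. In particular $\|u\|_{L^2(\Omega)}\le C_\varepsilon k^{-1/3}$. By \eqref{collar} and \eqref{comm},
\[
(\Delta+k^2)u=k^{4/3}\left(\partial_\varrho^2\Phi(\varrho,\Lambda)+\varrho\Lambda\Phi(\varrho,\Lambda)\right)\phi+e_k,
\]
where $e_k$ is supported in the same layer and $\|e_k(\cdot,r)\|_{L^2(\Gamma^\sharp)}\le C_\varepsilon k$ for each $r$. Thus $\|e_k\|_{L^2(\Omega)}\le C_\varepsilon k^{2/3}$.

Let $\mathsf m$ be the spectral measure of $\phi$ for $\Lambda$, a probability measure on $[-\kappa_0,\kappa_0]$. Since $\mathrm dr=k^{-2/3}\mathrm d\varrho$, the squared $L^2(\Omega)$ norm of the main term is at most
\[
2k^2\iint\left|\partial_\varrho^2\Phi+\kappa\varrho\,\Phi\right|^2\mathrm d\varrho\,\mathrm d\mathsf m(\kappa)\le2\varepsilon^2k^2.
\]
Because $\delta=d$, the surface component of $(\cA-\omega^2)U$ equals $d\pnu u$, whose norm is at most $C_\varepsilon k^{2/3}$. This proves \eqref{quasi}.

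\smallskip\noindent$\bullet$ \textbf{Quasimodes for $\delta<d$.}
For the planar annulus, the lack of observability in this case is due to \cite[Theorem 2.4]{BDEM22}. In general, let $\chi\in C_c^\infty([0,r_0))$ equal $1$ near $0$, and set
\[
\varsigma=\sqrt{1-\delta/d},\qquad\omega^2=\delta k^2+d\varsigma k,\qquad u=\chi(r)e^{-\varsigma kr}\phi.
\]
Then $\|u\|_{L^2(\Omega)}=O(k^{-1/2})$, and the surface component of $(\cA-\omega^2)U$ vanishes. Since $d\varsigma^2-d+\delta=0$, \eqref{collar} gives
\[
\|(d\Delta+\omega^2)u(\cdot,r)\|_{L^2(\Gamma^\sharp)}\le C(k+rk^2)e^{-\varsigma kr}.
\]
Hence $\|(\cA-\omega^2)U\|_\cH=O(k^{1/2})$, and \eqref{quasi} holds.

\smallskip\noindent$\bullet$ \textbf{Case (ii).}
We use standard wave packets, as in \cite{Ra69}. Let $e$ be the unit direction of the segment. Take $\chi\in C_c^\infty(\Omega)$, $\chi\neq0$, supported so close to its midpoint that $\operatorname{supp}\chi+\sqrt d\,te\subset\Omega$ for $|t|\le T$. Set
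\[
v(x,t)=\frac{\chi(x-\sqrt d\,te)}{\sqrt d\,k}\sin\big(k(\sqrt d\,t-x\cdot e)\big),\qquad\tilde z(x,t)=v(x,t)-v(x,-t).
\]
Since $v$ is a function of $x-\sqrt d\,te$, the expression $(\ptt-d\Delta)v$ involves only derivatives orthogonal to $e$, and is $O(1/k)$. Thus $\tilde z$ vanishes near $\Gamma$, satisfies $\tilde z(0)=0$, and has a source of size $O(1/k)$. Moreover $\pt\tilde z(0)=2\chi\cos(kx\cdot e)+O(1/k)$, whose squared norm tends to $2\|\chi\|^2_{L^2}$. Apply \eqref{approx} with $F=(\pt\tilde z(0),0)$, normalize, and let $k\to\infty$.\qed

\section{Boundary controllability of the wave system}\label{sec5}

In this section the bounded potentials may depend on $t$. We consider
\begin{equation}\label{ctrl}
\begin{cases}
\ptt y-d\Delta y+q_\Omega y=0&\text{in }\Omega\times(0,T),\\
\ptt y_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\pnu y+q_\Gamma y_\Gamma=v_1,\quad y_\Gamma=y_{|\Gamma^1}&\text{on }\Gamma^1\times(0,T),\\
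y=\mathbf 1_{\gamma^0}v_0&\text{on }\Gamma^0\times(0,T),\\
(y,\pt y)=(y_0,y_1)\in\cH\times\cE^{-1}&\text{at }t=0.
\end{cases}
\end{equation}
Its adjoint system is \eqref{abs} with $F=0$.

\begin{theorem}\label{obs}
Assume \emph{(H1)} or \emph{(H2)}, and let $T>2T_*$. Every finite-energy solution $z$ of the adjoint system on $[0,T]$ satisfies
\begin{equation}\label{obsineq}
\max_{[0,T]}E\le C\,\cM_{(0,T)}(z)^2.
\end{equation}
For time-independent potentials, \eqref{obsineq} fails for every $T$ in case \emph{(i)} of Theorem \ref{neg}. It also fails if $\Omega$ contains a closed segment of length $\sqrt d\,T$.
\end{theorem}

\begin{proof}
Shift $[0,T]$ to $[-T/2,T/2]$, apply Proposition \ref{mid} with $F=0$ and a fixed $s$, and use Lemma \ref{hidden}. For the negative statements, apply Theorem \ref{neg} with $T/2$ in place of $T$. The functions $\pt y_j$ solve the adjoint system and have energy $1$ at the middle time.
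\end{proof}

The final state of \eqref{ctrl} is defined by transposition: for all finite-energy solutions $z$ of the adjoint system,
\begin{equation}\label{transp}
\Big[\langle\pt y,z\rangle-\langle y,\pt z\rangle\Big]_0^T=\langle v_1,z_\Gamma\rangle-d\int_{\gamma^0\times(0,T)}v_0\,\pnu z.
\end{equation}
We use controls $v_0\in L^2$, and $v_1$ of the form
\begin{equation}\label{v1}
\langle v_1,\zeta\rangle=(h_1,\zeta)_{H^1(\gamma^1\times I)}+\left(h_2,(\ptt-\delta\Delta_\Gamma+q_\Gamma)\zeta\right)_{L^2(\gamma^1\times I)},
\end{equation}
where $I\Subset(0,T)$ is an interval, $h_1\in H^1(\gamma^1\times I)$ and $h_2\in L^2(\gamma^1\times I)$. Such a $v_1$ belongs to $H^{-2}(\Gamma^1\times(0,T))$ and is supported in $\overline{\gamma^1\times I}$. It acts on $z_\Gamma$ because $(\ptt-\delta\Delta_\Gamma+q_\Gamma)z_\Gamma=-d\pnu z\in L^2$.

\begin{theorem}\label{control}
Assume \emph{(H1)} or \emph{(H2)}, and let $T>2T_*$. For all $(y_0,y_1)\in\cH\times\cE^{-1}$ there are $v_0\in L^2(\gamma^0\times(0,T))$ and $v_1$ of the form \eqref{v1} such that $y(T)=\pt y(T)=0$. If $\gamma^1=\varnothing$, then $v_1=0$.
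\end{theorem}

\begin{proof}
We use the duality method of Lions \cite{Li88}. Choose $I\Subset(0,T)$ of length greater than $2T_*$. By Theorem \ref{obs} and Lemma \ref{hidden},
\[
\mathsf b(\hat z,z)=\int_{\gamma\times I}\pnu\hat z\,\pnu z+(\hat z_\Gamma,z_\Gamma)_{H^1(\gamma^1\times I)}
\]
is an inner product on the space of adjoint solutions, and its norm is equivalent to the energy norm. Hence there is $\hat z$ with $\mathsf b(\hat z,z)=\langle y_0,\pt z(0)\rangle-\langle y_1,z(0)\rangle$ for all $z$. Take $v_0=-d^{-1}\mathbf 1_I\pnu\hat z$, $h_1=\hat z_\Gamma$ and $h_2=-d^{-1}\pnu\hat z$. The right-hand side of \eqref{transp} is then $\mathsf b(\hat z,z)$, so the final state vanishes.
\end{proof}

\begin{remark}
Open problem 6.2 of \cite{CEMZ} concerns $\Gamma^1=\Gamma$, with a control on a set $\Gamma_*\supset\{(x-x_0)\cdot\nu\ge0\}$. If $\Gamma_*$ is open, we can choose $\gamma^1$ with $\overline{\gamma^1}\subset\Gamma_*$. Theorems \ref{carl}, \ref{obs} and \ref{control} then apply in every domain when $\delta>d$, and in every convex domain for all $\delta>0$. Some such restriction is necessary. For $\delta\le d$, $\Omega=\{1<|x|<2\}$, $x_0=0$ and $\Gamma_*=\{|x|=2\}$, inequality \eqref{obsineq} fails for every $T$. The controls obtained on the kinetic boundary are distributions, and we do not claim that they lie in $L^2$.
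\end{remark}

\section{Open problems}\label{sec6}

\subsection*{Open problem 6.1}
For $\delta=d$, Theorem \ref{neg} excludes Lipschitz stability but gives no rate. A formal computation with the outgoing Airy profile suggests that, around a strongly convex obstacle, exactly $1/6$ of a derivative of $g$ is lost. We have not proved this.

\subsection*{Open problem 6.2}
We have shown that the time \eqref{Tstar} is optimal for spherical and ellipsoidal shells. The optimal time in a general domain is unknown. For a fully kinetic boundary, it also remains to describe the states that can be driven to rest by controls in $L^2(\Gamma_*\times(0,T))$.

\end{document}
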